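\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmIO}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Periodic quotients of hyperbolic and large groups]{Short constructions of periodic quotients of hyperbolic and large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan, Olshanskii and Sonkin found three continua of periodic quotients of any non-elementary hyperbolic group, and a continuum of residually finite periodic quotients of any finitely generated large group. We give short proofs of all four theorems.

For hyperbolic groups, the inductive construction of Ivanov and Olshanskii is never modified. All the quotients are extensions of a fixed group of exponent $n$ with abelian kernel, and they come from a single lemma on extending homomorphisms. For large groups we need only Schreier's formula.
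\end{abstract}

\maketitle

\section{Introduction}

Given a group $G$ and $n\in\N$, write $G^n$ for the subgroup generated by all $n$-th powers. A group is {\it periodic} if it has no elements of infinite order. Its {\it exponent} is then the least $n$ with $G^n=\{1\}$, and is called {\it unbounded} if there is no such $n$. Virtually cyclic groups are called {\it elementary}. The largest finite normal subgroup of a non-elementary hyperbolic group $G$ is denoted by $E(G)$.

For a non-abelian free group $G$, the quotient $G/G^n$ was shown to be infinite by P.~Novikov and S.~Adian \cite{NA} for large odd $n$, and by S.~Ivanov \cite{Iv} and I.~Lys\"enok \cite{Lys} for large even $n$. A.~Olshanskii \cite{Ol91} treated torsion-free hyperbolic groups. In the presence of torsion a divisibility condition appears. Let $K$ range over the finite subgroups of a hyperbolic group $G$. Let $k_0$ be the least integer with $2^{k_0-3}>\max|K|$, let $n_0$ be twice the least common multiple of the exponents of the holomorphs $K\rtimes \mathrm{Aut}(K)$, and put
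$$m(G)=2^{k_0+5}n_0 .$$

\begin{thmIO}[Ivanov and Olshanskii \cite{IO}]
If $G$ is a non-elementary hyperbolic group, then $G/G^n$ is infinite for every sufficiently large multiple $n$ of $m(G)$.
\end{thmIO}

We call a multiple of $m(G)$ {\it admissible} for $G$ if it is large enough for the construction of \cite{IO} to apply. A.~Minasyan, A.~Olshanskii and D.~Sonkin \cite{MOS} studied how many periodic quotients there are, and obtained the following four theorems.

\begin{thm}\label{t:central}
Suppose that $G$ is non-elementary hyperbolic and $n$ is admissible for $G$. Then $2^{\aleph_0}$ pairwise non-isomorphic quotients of $G$ are central extensions of $G/G^n$ and have exponent $2n$.
\end{thm}

\begin{thm}\label{t:unbounded}
Under the same assumptions, $G$ has $2^{\aleph_0}$ pairwise non-isomorphic periodic quotients of unbounded exponent in which every element has order dividing $2^ln$ for some $l\in\N$.
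\end{thm}

\begin{thm}\label{t:centerless}
Suppose that $G$ is non-elementary hyperbolic. For every sufficiently large multiple $n$ of $m(G/E(G))$, there are $2^{\aleph_0}$ pairwise non-isomorphic quotients of $G$ with trivial center and exponent $2n$.
\end{thm}

\begin{thm}\label{t:large}
Let $G$ be finitely generated, let $N\lhd G$ be a subgroup of finite index with a non-abelian free quotient, and let $p$ be a prime. Then $G$ has $2^{\aleph_0}$ pairwise non-isomorphic residually finite periodic quotients in which the image of $N$ is a $p$-group.
\end{thm}

Our first aim is to simplify the proofs for hyperbolic groups. In \cite{MOS}, Theorems \ref{t:unbounded} and \ref{t:centerless} each require a new pass through the long induction of \cite{Iv,IO}, with exponents that change from step to step. Theorem \ref{t:centerless} also requires an infinite family of aperiodic elements, and several new lemmas inside the induction.

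We use only the finished presentation from \cite{IO}, for one exponent. If $Q=G/L$ has exponent $n$ and $\varphi$ is an equivariant homomorphism from $L$ to a periodic $Q$-module, then $G/\ker\varphi$ is periodic. Lemma \ref{l:extend} lets us define $\varphi$ one relator at a time, with a free choice at each step. Theorems \ref{t:central}, \ref{t:unbounded} and \ref{t:centerless} correspond to the modules
$$\Z/2,\qquad \Z(2^\infty)[Q],\qquad (\Z/2)[Q].$$
The facts we need from \cite{IO} are listed in Section \ref{s:prelim}. For Theorem \ref{t:centerless} we also make one preliminary Dehn filling. The results used for it are stated in Section \ref{s:filling}; they are general facts about fillings and do not involve periodic quotients.

Abelian extensions of aspherical groups, including free Burnside groups of large odd exponent, were studied by I.~Ashmanov and A.~Olshanskii (see \cite[\S 31]{Ol}). The closest predecessor of Lemma \ref{l:extend} is the count of cells modulo $2$ in \cite[Sec.~4]{MOS}. We let that count take values in a module, so for Theorem \ref{t:central} the underlying idea is the original one.

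Our second aim is an elementary proof of Theorem \ref{t:large}. The argument in \cite{MOS} depends on the preservation of largeness, proved by Olshanskii and D.~Osin \cite{OO} using the Baumslag--Pride theorem. J.~Button and A.~Thillaisundaram \cite{BT} later obtained uncountably many residually finite periodic quotients by starting from an uncountable family of just infinite $p$-groups. We need neither input. We keep the binary tree of choices from \cite{MOS}, and combine it with a count of relators of the kind used in \cite{OO}, by Osin \cite{Os11} and by J.-C.~Schlage-Puchta \cite{SP}.

\section{An application}

The theorems were applied in \cite[Sec.~2]{MOS} to a question of J.~Wiegold, who asked whether $G=\langle x,y \mid x^2,\,y^4,\,(xy)^8\rangle$ maps onto uncountably many $2$-groups. This is a cocompact Fuchsian group with $E(G)=\{1\}$, and its finite subgroups are cyclic $2$-groups. Hence $m(G)$ is a power of $2$. Taking for $n$ a large power of $2$, one gets a positive answer from any of Theorems \ref{t:central}--\ref{t:centerless}.

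\section{Preliminaries}\label{s:prelim}

\begin{rem}\label{r:count}
A finitely generated group has only countably many homomorphisms to a given countable group. So in each theorem it suffices to find $2^{\aleph_0}$ distinct normal subgroups whose quotients have the required properties.
\end{rem}

Let $G$ be a group with a fixed finite generating set, and let $H=G/L_0$ be a non-elementary hyperbolic quotient of $G$. (For Theorems \ref{t:central} and \ref{t:unbounded} we shall take $L_0=\{1\}$.) Fix $n$ admissible for $H$, and put
$$L=L_0G^n,\qquad Q=G/L=H/H^n .$$

Applied to $H$, the construction of \cite{IO} gives an infinite sequence of words $A_1,A_2,\dots$, called {\it periods}. Let $a_j\in G$ be represented by $A_j$, let $r_j=a_j^n$, and let $L_j$ be the normal closure of $L_0\cup\{r_1,\dots,r_j\}$ in $G$. Each group $G/L_{j-1}$ is hyperbolic and has a largest finite subgroup $\F(A_j)$ normalized by $A_j$. An {\it $\F(A_j)$-involution} is an element $J$ of the normalizer of $\F(A_j)$ with $J^2\in\F(A_j)$ and $J^{-1}A_jJ\in A_j^{-1}\F(A_j)$. Let $E_j\le G$ be the full preimage of the subgroup of $G/L_{j-1}$ generated by $A_j$, $\F(A_j)$ and the $\F(A_j)$-involutions, and set
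$$B_j=\langle r_j\rangle L_{j-1}.$$

We consider van Kampen diagrams with cells of two kinds. A cell of {\it rank} $0$ is labelled by an arbitrary word representing an element of $L_0$. A cell of rank $j\ge1$ is labelled by $A_j^{\pm n}$, and its {\it phase vertices} are those that cut its contour into $n$ copies of $A_j^{\pm1}$. Contours are read clockwise, and $0$-refinement of diagrams is allowed, as in \cite[\S 11]{Ol}. We use the following results of \cite{IO}, valid for all $j\ge 1$.

\begin{itemize}
\item[(P1)] The group $Q$ is infinite and $L=\bigcup_i L_i$. The element $a_j$ has infinite order modulo $L_{j-1}$, and $\langle a_j\rangle L_{j-1}$ has finite index in $E_j$.

\item[(P2)] If $t\in E_j$, then $t\,a_j^{n/2}\,t^{-1}\in a_j^{\pm n/2}L_{j-1}$.

\item[(P3)] The finite group $E_j/B_j$ embeds in $Q$; that is, $E_j\cap L=B_j$.

\item[(P4)] Every spherical diagram with a cell of positive rank contains a {\it reducible pair}. This consists of two distinct cells of the same rank $i\ge1$ and a simple path from a phase vertex of the first to a phase vertex of the second, with the following property. If $b,b'\in\{r_i^{\pm1}\}$ are read around the cells from these vertices and $t$ is read along the path, then $t\in E_i$ and $b\,t\,b't^{-1}\in L_{i-1}$.
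\end{itemize}

The paper \cite{IO} adapts the lemmas of \cite{Iv} and keeps their numbers. Property (P2) comes from Lemmas 18.5 and 19.2, and (P4) from Lemma 6.2. These two, along with (P1), are also recalled in \cite[Sec.~4]{MOS}. Property (P3) belongs to the description of torsion and of finite subgroups in \cite[\S\S 10, 15]{Iv}, as adapted in \cite{IO}; for free groups that description is summarized in \cite[Theorems B and C]{Iv0}.

By (P1) and (P3), $a_j$ has order exactly $n$ in $Q$.

Let $M$ be a $Q$-module, written additively and regarded as a $G$-module on which $L$ acts trivially. If a subgroup $S\le G$ normalizes $B\le L$, a homomorphism $\psi\colon B\to M$ is called {\it $S$-equivariant} if $\psi(sbs^{-1})=s\psi(b)$ for all $s\in S$ and $b\in B$.

\begin{rem}\label{r:order}
If $\varphi\colon L\to M$ is $G$-equivariant, then $\ker\varphi\lhd G$. The group $G_\varphi=G/\ker\varphi$ maps onto $Q$ with kernel $\varphi(L)$. The order of $a_j$ in $G_\varphi$ is $n$ times the order of $\varphi(r_j)$.
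\end{rem}

\begin{rem}\label{r:psi}
If $\varphi\colon L_{j-1}\to M$ is $G$-equivariant and $x\in M$, then
$$\psi_x(r_j^ku)=kx+\varphi(u)\qquad (k\in\Z,\ u\in L_{j-1})$$
defines a homomorphism $\psi_x\colon B_j\to M$. Indeed, $r_j$ has infinite order modulo $L_{j-1}$ and acts trivially on $M$.
\end{rem}

\section{Abelian and central extensions}

The next lemma contains our only argument with diagrams.

\begin{lem}\label{l:extend}
Let $\psi\colon B_j\to M$ be an $E_j$-equivariant homomorphism whose restriction to $L_{j-1}$ is $G$-equivariant. Then $\psi$ extends to a $G$-equivariant homomorphism $L_j\to M$.
\end{lem}

\begin{proof}
Let $\Delta$ be a disk or spherical diagram with a base vertex $o$, all of whose cells have rank at most $j$. On each cell choose a vertex $v$, taking a phase vertex if the rank is $j$. Let $b\in B_j$ be read around the cell from $v$, and let $g\in G$ be read along a path from $o$ to $v$. Define the {\it weight} of the cell to be $g\psi(b)\in M$.

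The weight does not depend on the path, since closed paths represent elements of $L$. Moving $v$ along the contour replaces $(g,b)$ by $(gs,s^{-1}bs)$, where $s\in\langle a_j\rangle\le E_j$ if the rank is $j$. So, by equivariance, the weight does not depend on $v$ either. Let $w(\Delta)$ be the sum of the weights of all cells. Changing $o$ multiplies $w(\Delta)$ by an element of $Q$.

The boundary label of a disk diagram is a product of conjugates $gbg^{-1}$, one for each cell. Hence, for a disk diagram with all ranks less than $j$,
\begin{equation}\label{e:disk}
w(\Delta)=\psi(u),\quad\text{where $u\in L_{j-1}$ is read around $\partial\Delta$ from $o\in\partial\Delta$.}
\end{equation}

We claim that $w(\Delta)=0$ when $\Delta$ is spherical. Use induction on $(\tau_j,\dots,\tau_1)$, ordered lexicographically, where $\tau_i$ is the number of cells of rank $i$. If all cells have rank $0$, apply \eqref{e:disk} to the complement of one cell. Otherwise take a reducible pair of rank $i\le j$ as in (P4), and place $o$ at the start of its path. The two cells and the path form a disk subdiagram of weight
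$$\psi(b)+t\psi(b')=\psi(b\,t\,b't^{-1}).$$
Here we use $E_j$-equivariance if $i=j$, and $G$-equivariance on $L_{j-1}$ if $i<j$. Since $b\,t\,b't^{-1}\in L_{i-1}$, the boundary label of this subdiagram also bounds a disk diagram with all ranks less than $i$. That diagram has the same weight, by \eqref{e:disk}. Substituting it for the subdiagram preserves $w(\Delta)$ and decreases $(\tau_j,\dots,\tau_1)$. This proves the claim.

Every element of $L_j$ is a product $\prod_k g_kb_kg_k^{-1}$ with $g_k\in G$ and $b_k\in L_0\cup\{r_1^{\pm1},\dots,r_j^{\pm1}\}$. Send it to $\sum_k g_k\psi(b_k)$. To see that this is well defined, suppose that the product equals $1$ in $G$. Draw it as a bouquet of cells labelled by the $b_k$, joined to $o$ by paths labelled by the $g_k$. Close the bouquet to a sphere by one cell of rank $0$. This last cell has weight $\psi(1)=0$, so the claim gives $\sum_k g_k\psi(b_k)=0$.

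The resulting map is a $G$-equivariant homomorphism. It agrees with $\psi$ on $L_{j-1}$ and on $r_j$, hence on $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:central}]
Take $L_0=\{1\}$ and the trivial module $M=\Z/2$. Given a non-zero sequence $\omega=(\omega_j)\in(\Z/2)^{\N}$, we construct a $G$-equivariant homomorphism $\varphi\colon L\to M$ with $\varphi(r_j)=\omega_j$ for all $j$.

Suppose that $\varphi$ is defined on $L_{j-1}$, and let $\psi=\psi_{\omega_j}$ be as in Remark \ref{r:psi}. Put $z=a_j^{n/2}$. For $t\in E_j$, property (P2) gives $tzt^{-1}=z^{\epsilon}u$ with $\epsilon=\pm1$ and $u\in L_{j-1}$. Squaring, we get $tr_jt^{-1}=r_j^{\epsilon}\,(z^{-\epsilon}uz^{\epsilon})\,u$, and therefore
$$\psi(tr_jt^{-1})=\epsilon\omega_j+2\varphi(u)=\psi(r_j).$$
Thus $\psi$ is $E_j$-equivariant, and Lemma \ref{l:extend} extends it to $L_j$. By (P1), this defines $\varphi$ on all of $L$.

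The kernel of $G_\varphi\to G/G^n$ has order $2$, so it is central. By Remark \ref{r:order}, $G_\varphi$ has exponent exactly $2n$. Finally, $r_j\in\ker\varphi$ if and only if $\omega_j=0$. So distinct sequences give distinct kernels, and Remark \ref{r:count} applies.
\end{proof}

\section{Unbounded exponent}

For an abelian group $C$, let $C[Q]$ be the module of finitely supported functions $f\colon Q\to C$, with the action $(qf)(y)=f(q^{-1}y)$. For these modules the hypothesis of Lemma \ref{l:extend} can always be met. The reason is the classical averaging argument of Gasch\"utz and D.~G.~Higman.

\begin{lem}\label{l:average}
Let $c\in C$. Every $G$-equivariant homomorphism $\varphi\colon L_{j-1}\to C[Q]$ has a $G$-equivariant extension to $L_j$ such that $\varphi(r_j)(1)=c$.
\end{lem}

\begin{proof}
By (P1) and (P3), $D=E_j/B_j$ is a finite subgroup of $Q$. Choose $Y\subset Q$ with $1\in Y$ and $Q=\bigsqcup_{d\in D}dY$. Let $\pi\colon C[Q]\to C[Q]$ be multiplication by the indicator function of $Y$. Then $d\pi d^{-1}$ is multiplication by the indicator function of $dY$, so $\sum_{d\in D}d\pi d^{-1}=\mathrm{id}$.

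Take any $x\in C[Q]$ with $x(1)=c$, and let $\psi_x$ be as in Remark \ref{r:psi}. Define a homomorphism $\psi\colon B_j\to C[Q]$ by
$$\psi(b)=\sum_{tB_j\in D} t\,\pi\bigl(\psi_x(t^{-1}bt)\bigr).$$
Each term depends only on the coset $tB_j$, because $B_j$ acts trivially on $C[Q]$ and $\psi_x$ has abelian image. Substituting $st$ for $t$ shows that $\psi(sbs^{-1})=s\psi(b)$ for $s\in E_j$. For $u\in L_{j-1}$ we have
$$\psi(u)=\sum_{d\in D}d\pi d^{-1}\varphi(u)=\varphi(u).$$
The term indexed by $d\in D$ is supported on $dY$, so only $d=1$ contributes to the value at $1\in Q$. Hence $\psi(r_j)(1)=x(1)=c$. Now apply Lemma \ref{l:extend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unbounded}]
Take $L_0=\{1\}$, and let $C_k$ be the cyclic subgroup of order $2^k$ in the quasicyclic group $\Z(2^\infty)$. Fix any sequence $k_1<k_2<\cdots$ of positive integers. Repeated use of Lemma \ref{l:average} gives a $G$-equivariant homomorphism $\varphi\colon L\to\Z(2^\infty)[Q]$ such that, for every $j$,
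$$\varphi(L_j)\le C_{k_j}[Q]\qquad\text{and}\qquad \varphi(r_j)(1)\ \text{generates}\ C_{k_j}.$$

If $g\in G$, then $g^n\in L_j$ for some $j$, so the order of $g$ in $G_\varphi$ divides $2^{k_j}n$. By Remark \ref{r:order}, the order of $a_j$ in $G_\varphi$ is exactly $2^{k_j}n$. Hence $G_\varphi$ has unbounded exponent, and $\ker\varphi$ determines the sequence $(k_j)$. Remark \ref{r:count} completes the proof.
\end{proof}

\section{An auxiliary hyperbolic quotient}\label{s:filling}

For Theorem \ref{t:centerless} we want $\varphi$ to be surjective already on $L_0$. This is arranged by a Dehn filling, in the manner of the wreath-like products of I.~Chifan, A.~Ioana, D.~Osin and B.~Sun \cite{CIOS}.

Let $G$ be non-elementary hyperbolic with $E(G)=\{1\}$. By \cite[Theorem 2.24]{DGO}, $G$ has a hyperbolically embedded free subgroup $P$ of rank $2$. (Earlier forms of this fact appear in \cite{Ka} and \cite[Sec.~6]{MOS}.) Such a subgroup is quasiconvex and almost malnormal \cite[Sec.~4]{DGO}, so $G$ is hyperbolic relative to $P$ \cite[Theorem 7.11]{Bo}. The filling theorems then provide a finite set $S\subset P\setminus\{1\}$ with the following property. If $R\lhd P$ is disjoint from $S$, $L_0$ is the normal closure of $R$ in $G$, and $H=G/L_0$, then:
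\begin{itemize}
\item[(F1)] $P/R$ embeds in $H$, and $H$ is hyperbolic if $P/R$ is \cite[Theorem 1.1 and Corollary 1.2]{Os07};
\item[(F2)] every finite subgroup of $H$ is conjugate into $P/R$ or is isomorphic to a finite subgroup of $G$ \cite[Theorem 4.1]{GM};
\item[(F3)] the $H$-module $L_0/[L_0,L_0]$ is induced from the $P/R$-module $R/[R,R]$ \cite[Corollary 2.8]{Sun}.
\end{itemize}

\begin{lem}\label{l:filling}
If $G$ is non-elementary hyperbolic and $E(G)=\{1\}$, then $G$ has a non-elementary hyperbolic quotient $H=G/L_0$ such that $m(H)$ divides $m(G)$ and $L_0/[L_0,L_0]\cong\Z[H]$ as $H$-modules.
\end{lem}

\begin{proof}
Let $x,y$ be a basis of $P$, and let $R$ be the normal closure in $P$ of the word $xyxy^2\cdots xy^k$. For large $k$ this word satisfies $C'(1/6)$, so $P/R$ is hyperbolic, and Greendlinger's lemma shows that $R$ is disjoint from $S\cup\{[x,y]\}$. The word is not a proper power. Hence $P/R$ is torsion-free, and $R/[R,R]\cong\Z[P/R]$ by Lyndon's identity theorem \cite{Ly}. Being torsion-free and non-abelian, $P/R$ is non-elementary.

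By (F1), $H$ is non-elementary hyperbolic. By (F2), all its finite subgroups embed in $G$, so $m(H)$ divides $m(G)$. The last assertion follows from (F3).
\end{proof}

\section{Centerless quotients of bounded exponent}

\begin{proof}[Proof of Theorem \ref{t:centerless}]
Replacing $G$ by $G/E(G)$, we may assume that $E(G)=\{1\}$. Take $H=G/L_0$ from Lemma \ref{l:filling}. Every sufficiently large multiple $n$ of $m(G)$ is admissible for $H$. Fix such an $n$, adopt the notation of Section \ref{s:prelim}, and put $M=(\Z/2)[Q]$. The composition
$$\varphi_0\colon L_0\to\Z[H]\to M$$
is $G$-equivariant and surjective. For each non-zero $\omega\in(\Z/2)^{\N}$, repeated use of Lemma \ref{l:average} extends $\varphi_0$ to a $G$-equivariant homomorphism $\varphi_\omega\colon L\to M$ with $\varphi_\omega(r_j)(1)=\omega_j$ for all $j$. We obtain an exact sequence
$$1\to M\to G_{\varphi_\omega}\to Q\to 1 .$$
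The exponent of $G_{\varphi_\omega}$ divides $2n$. It equals $2n$, because $a_j$ has order $2n$ whenever $\omega_j=1$.

Since $Q$ acts faithfully on $M$, a central element of $G_{\varphi_\omega}$ lies in $M$. It is then a constant, finitely supported function on the infinite group $Q$, so it is zero.

Finally, suppose that $\varphi_\omega$ and $\varphi_{\omega'}$ have the same kernel $K$. Since $\varphi_0$ is surjective, $L=L_0K$. The two homomorphisms agree on $L_0$ and on $K$, so they are equal, and $\omega=\omega'$. The theorem follows from Remark \ref{r:count}.
\end{proof}

\section{Quotients of large groups}

This section uses nothing from the previous ones except Remark \ref{r:count}. Fix a prime $p$, and let $F$ be the free group of rank $2$. For $U\lhd F$ and $f\in F$, write $o_U(f)$ for the order of $f$ in $F/U$.

A {\it condition} is a pair $(U,W)$, where $U\lhd F$ has finite $p$-power index, $W\subset F$ is finite, and
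$$\sum_{w\in W}\frac1{o_U(w)}<1 .$$
A condition $(V,W')$ {\it refines} $(U,W)$ if $V\le U$, $W\subseteq W'$, and $o_V(w)=o_U(w)$ for all $w\in W$. This relation is reflexive and transitive. A condition {\it bounds} $f\in F$ if the numbers $o_V(f)$ are bounded as $(V,W')$ runs over its refinements. This property passes to refinements.

\begin{lem}\label{l:cond}
Let $(U,W)$ be a condition.
\begin{itemize}
\item[(a)] Some element of $F$ is not bounded by $(U,W)$.
\item[(b)] Each $f\in F$ is bounded by some refinement of $(U,W)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $d=|F:U|$. By Schreier's formula, $\bar U=U/[U,U]$ is free abelian of rank $d+1$. The group $F/U$ acts on $\bar U$ by conjugation. For $w\in W$, the class of $w^{o_U(w)}$ is fixed by $w$, so its orbit has at most $d/o_U(w)$ elements. Together these orbits generate an $F$-invariant subgroup $X\le\bar U$ of rank less than $d$.

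Choose $u\in U$ whose image in $\bar U/X$ has infinite order, and let $V_k$ be the preimage of $X+p^k\bar U$ in $U$. Then $V_k\lhd F$ has $p$-power index and contains $w^{o_U(w)}$ for all $w\in W$. So $(V_k,W)$ refines $(U,W)$, while $o_{V_k}(u)\to\infty$.

(b) If $(U,W)$ does not already bound $f$, it has a refinement $(V,W')$ with
$$\frac1{o_V(f)}<1-\sum_{w\in W}\frac1{o_U(w)}.$$
Then $(V,W\cup\{f\})$ is a condition that refines $(U,W)$ and bounds $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Fix an epimorphism $\rho\colon N\to F$, a finite set $T$ with $G=NT$, and an enumeration $F=\{f_1,f_2,\dots\}$. We assign a condition $c_s$ to each finite binary string $s$, starting with $(F,\emptyset)$ for the empty string.

Suppose that $c_s$ is defined and $s$ has length $k-1$. By Lemma \ref{l:cond}(a), there is $x_s\in N$ such that $c_s$ does not bound $\rho(x_s)$. By Lemma \ref{l:cond}(b), $c_s$ has a refinement $c_{s0}$ that bounds $f_k$ and all the elements $\rho(tx_st^{-1})$, $t\in T$. Let $q_s$ be a power of $p$ that is a common bound for their orders. Next choose a refinement $(V,W')$ of $c_s$ with $o_V(\rho(x_s))>q_s$, and refine it further to a condition $c_{s1}$ that bounds $f_k$.

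Given $\omega\in\{0,1\}^{\N}$, let $U_1\ge U_2\ge\cdots$ be the subgroups in the conditions assigned to its non-empty prefixes, and set
$$K_\omega=\{x\in N\mid \rho(gxg^{-1})\in U_k\ \text{for all}\ g\in G,\ k\in\N\}\lhd G .$$
Since $U_k\lhd F$, it is enough to take $g\in T$ here. Thus $N/K_\omega$ embeds in the product $\prod_k(F/U_k)^T$ of finite $p$-groups, and is residually finite. Each element of $F$ has bounded order in the groups $F/U_k$, and $T$ is finite, so $N/K_\omega$ is a $p$-group. It has finite index in $G/K_\omega$, which is therefore periodic and residually finite.

If $\omega$ begins with $s0$ and $\omega'$ begins with $s1$, then $x_s^{q_s}\in K_\omega\setminus K_{\omega'}$. So the subgroups $K_\omega$ are pairwise distinct, and Remark \ref{r:count} finishes the proof.
\end{proof}

\end{document}
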